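# The exact detection boundary for a sparse high-dimensional change-point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax detection boundary, with its exact constant, for a change in at most $s$ coordinates of the mean of $d$-dimensional Gaussian observations. No relation between $n$, $d$ and $s$ is assumed. The critical energy is the root of
$$R=2L+2d\,C(s/d,R/d),$$
where $L=\log\log n+O(1)$ and $C$ is the capacity of the Gaussian channel under duty-cycle and power constraints. One test attains this boundary for all $s$ at once. We give the root in closed form except when $s\asymp d\asymp L$. This solves an open problem of Liu, Gao and Samworth. The proof rests on a dimension-free, finite-sample threshold theorem for arbitrary sets of change directions.

## 1. The problem and previous results

We observe
$$X_i=\theta+\Delta\,\mathbf 1\{i>\tau\}+Z_i,\qquad i=1,\dots,n,$$
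where the $Z_i$ are independent standard Gaussian vectors in $\mathbb R^d$ and $\theta$ is unknown. The location $\tau$ lies in a given nonempty set $\mathcal I\subseteq\{1,\dots,n-1\}$. Put
$$v=\sqrt{\frac{\tau(n-\tau)}n}\,\Delta,\qquad x_\tau=\log\frac{\tau}{n-\tau},\qquad N=\#\{\lfloor x_\tau\rfloor:\tau\in\mathcal I\},\qquad L=1+\log N .$$
We call $\|v\|^2$ the *energy*. A known location gives $L=1$. An unrestricted location gives $L=\log\log n+O(1)$.

Call a nonempty Borel set $\mathcal V\subseteq\{v:\|v\|\ge1\}$ *admissible* if $t\mathcal V\subseteq\mathcal V$ for all $t\ge 1$. Define
$$\operatorname{Risk}(R)=\inf_\psi\Big\{\sup_{\theta,\ \Delta=0}\mathbb E\psi+\sup_{\theta,\ \tau\in\mathcal I,\ v\in\sqrt R\,\mathcal V}\mathbb E(1-\psi)\Big\},$$
where $\psi$ ranges over tests with values in $[0,1]$. The sparse problem corresponds to $\mathcal V_s=\{v:\|v\|_0\le s,\ \|v\|\ge1\}$, with risk $\operatorname{Risk}_s$.

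Along a sequence of problems, $R$ is a *sharp threshold* if, for each $\delta\in(0,1)$, the risk tends to $0$ at $(1+\delta)R$ and to $1$ at $(1-\delta)R$.

The best previous results known to me are the following.

* **Enikeeva and Harchaoui** [6, 2013 version] take $s\asymp d^{1-\beta}$. For $\beta>1/2$ they bound the critical energy between $2-1/\beta$ and $6.6$ times $s\log(d/s)$. In the dense case their bounds have orders $\sqrt d$ and $\sqrt{d\log(d\log n)}$.
* **Liu, Gao and Samworth** [10] find the order of the critical energy for all $n,d,s$ with unrestricted location, and attain it adaptively. They prove that $2\sqrt{dL}$ is a sharp threshold when $s^2/(dL)\to\infty$. When $s^2/d\to0$ and $s/L\to\infty$, they bound the critical energy between $1$ and $2$ times $s\log(dL/s^2)$, and leave the constant as an open problem [10, §2.4].
* **Xiang and Gao** [15] replace Euclidean separation by a lower bound on every changing coordinate. They work under specific calibrations, chiefly $\log\log\log n\sim a\log d$ and $s\sim d^{1-\beta}$. Their boundary gives the constant where the energy per coordinate has order $\log d$, and the power of $d$ elsewhere. It extends those of Ingster [8], Donoho and Jin [5], and Chan and Walther [2].
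* For $d=1$, the threshold $2\log\log n$ and finer results are in Verzelen et al. [14].

## 2. New results

Throughout, $Z$ is a standard Gaussian variable or vector independent of everything else, and $\gamma$ is its law. For $V$ with finite second moment put
$$K(V)=D\big(\operatorname{Law}(V+Z)\,\|\,\gamma\big)=\tfrac12\mathbb E\|V\|^2-I(V;V+Z),$$
where $D$ is relative entropy and $I$ is mutual information. For real $s,\ell>0$ define, with $U$ scalar,
$$\mathsf R(d,s,\ell)=d\,\sup\big\{\mathbb EU^2:\ \mathbb P(U\ne0)\le s/d,\ \ K(U)\le \ell/d\big\}.\tag{1}$$
Equivalently (see Section 3), $\mathsf R$ is the unique root of
$$R=2\ell+2d\,C(s/d,R/d),\qquad C(\varepsilon,P)=\sup_{\mathbb P(U\neq0)\le\varepsilon,\ \mathbb EU^2\le P}I(U;U+Z).\tag{2}$$
Finally put $\Gamma=L+\log(1+d/s^2)$.

**Theorem 1 (exact adaptive boundary).** For $\delta,\alpha\in(0,1)$ there is $\Gamma_0=\Gamma_0(\delta,\alpha)$ such that (a) and (b) hold for all $n,d,\mathcal I$.

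(a) For every $s\in\{1,\dots,d\}$ with $\Gamma\ge\Gamma_0$, we have $\operatorname{Risk}_s\big((1-\delta)\mathsf R(d,s,L)\big)\ge1-\alpha$.

(b) There is a level-$\alpha$ test, not depending on $s$, with the following property. For every $s$ with $\Gamma\ge\Gamma_0$, its power is at least $1-\alpha$ whenever $\tau\in\mathcal I$, $\|v\|_0\le s$ and $\|v\|^2\ge(1+\delta)\mathsf R(d,s,L)$.

(c) Along a sequence with $\Gamma$ bounded, no sharp threshold exists.

So a sharp threshold exists exactly when $\Gamma\to\infty$, and it is then $\mathsf R(d,s,L)$. For unrestricted location, $n\to\infty$ suffices, whatever $d$ and $s$ do.

**Theorem 2 (closed form).** If $\Gamma\to\infty$ and $\max(d,L)/\min(s,L)\to\infty$, then $\mathsf R(d,s,L)\sim F(d,s,L)$, where
$$F(d,s,\ell)=\begin{cases}2\ell+2s\log(d/s),& s\le \ell,\\[2pt] 2s\big(\sqrt{\log(d/\ell)}-\sqrt{\log(s/\ell)}\big)^2,& \ell<s<(d\ell^3)^{1/4},\\[2pt] 2s\operatorname{arsinh}\big(\sqrt{d\ell}/s\big),&\text{otherwise.}\end{cases}$$

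These theorems have the following consequences.

1. *The open problem of [10].* Suppose $s/L\to\infty$ and $dL/s^2\to\infty$, and put $\vartheta=\log(s/L)/\log(d/L)$. The sharp threshold is $\xi^2s\log(dL/s^2)$, where
$$\xi^2=\frac{2(1-\sqrt\vartheta)^2}{1-2\vartheta}\quad(\vartheta\le\tfrac14),\qquad \xi^2=1\quad(\vartheta\ge\tfrac14).$$
Every value between the two bounds of [10] occurs as a limit. Under the calibration of [15], these constants agree with the coordinatewise ones found there.
2. *The setting of [6].* Let $s\asymp d^{1-\beta}$ with $1/2<\beta<1$, and let $L=d^{o(1)}$. The lower constant $2-1/\beta$ is exact for $\beta\le3/4$. For $\beta>3/4$ the exact constant is $2(1-\sqrt{1-\beta})^2/\beta$.
3. *The other regimes.* Theorem 2 also gives the constant across the transition $s\asymp\sqrt{dL}$ and for $s=O(L)$, unless $s\asymp d\asymp L$. In that last regime (2) is the answer. For $s=d$ it reads $R=2L+d\log(1+R/d)$. For $s<d$ the extremal law has infinitely many atoms [16, Theorem 1], so it is not the usual prior on $\{0,\pm a\}$.

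For a general admissible set define
$$\mathcal K(R)=\inf\{K(V):V\in\sqrt R\,\mathcal V\text{ a.s.}\},\qquad R_*(\ell)=\sup\{R:\mathcal K(R)\le\ell\}.$$

**Theorem 3 (arbitrary structure, finite samples).** For all $n,d,\mathcal I$, every admissible $\mathcal V$ and every $\eta\in(0,1]$,
$$\operatorname{Risk}\big(e^{3\eta}R_*(L)\big)\le3e^{-\eta^2L/2},\qquad \operatorname{Risk}\big(e^{-3\eta}R_*(L)\big)\ge1-2e^{-\eta^2L/8}.$$

This covers, for example, one-sided, group-sparse and low-rank changes. The relative width $O(L^{-1/2})$ of the transition cannot be improved in general. Indeed, for $d=s=1$ the risk is Lipschitz in $\sqrt R$ with an absolute constant, and $R_*(L)\sim2L$.

**Credit for methods.** Reverse hypercontractivity was used for strong converses by Liu, van Handel and Verdú [11], and for amplifying the power of Gaussian tests by Nagda and Wein [12]. Geometric grids of locations appear in [10]. Three-point priors and the associated $\sinh$ formula are classical [9]. Thresholded quadratic statistics appear in [3].

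## 3. Tools

We use four known facts.

**(T1) Basic entropy inequalities.** $K$ is convex in the law of $V$. We have $K(V)\ge\sum_jK(V_j)$, with equality for independent coordinates. The Donsker–Varadhan inequality and the Gaussian maximum-entropy bound give
$$K(V)\ge\mathbb Eg(V+Z)-\log\mathbb Ee^{g(Z)},\tag{3}$$
$$K(V)\ge\tfrac d2\big(P-\log(1+P)\big),\qquad P=\mathbb E\|V\|^2/d.\tag{4}$$

**(T2) Entropy decay** (from the logarithmic Sobolev inequality [7]). For $0\le t\le1$, $K(tV)\le t^2K(V)$.

**(T3) Reverse hypercontractivity** (Borell [1]). Let $T_tf(z)=\mathbb Ef(tz+\sqrt{1-t^2}Z)$. If $f\ge0$, $q\le p<1$ and $t^2\le(1-p)/(1-q)$, then $\|T_tf\|_q\ge\|f\|_p$. The norms are taken under $\gamma$, and $\|f\|_0=\exp\mathbb E\log f(Z)$.

**(T4) Information projection** (Topsøe [13], Csiszár [4]). Let $\mathcal Q$ be a convex set of laws with finite $D(Q\|\gamma)$, and let $D_0$ be the infimum of these divergences. There is a probability density $f$ with respect to $\gamma$ such that $D(Q\|\gamma)\ge D(Q\|f\gamma)+D_0$ for all $Q\in\mathcal Q$. Equivalently, $\int\log f\,dQ\ge D_0$ for all $Q\in\mathcal Q$.

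### Properties of $R_*$ and $\mathsf R$

By (4) and (T2), $\mathcal K(R)/R$ is positive, finite and nondecreasing. Hence $0<R_*(\ell)<\infty$, and for $\lambda>1$,
$$\mathcal K(\lambda R_*(\ell))\ge\lambda\ell,\qquad\mathcal K(R_*(\ell)/\lambda)\le\ell/\lambda.\tag{5}$$

Let $\varphi(P)$ be the infimum of $K(U)$ subject to $\mathbb P(U\ne0)\le s/d$ and $\mathbb EU^2=P$. Scaling $U$ up cannot decrease $I(U;U+Z)$, so $\varphi(P)=P/2-C(s/d,P)$. By (T1), $\varphi$ is convex and $0<\varphi(P)\le P/2$ for $P>0$. So $\varphi$ is continuous, strictly increasing and unbounded, and $\mathsf R=d\,\varphi^{-1}(\ell/d)$. This proves (2), and also
$$\mathbb P(U\neq0)\le s/d\ \text{ and }\ d\,\mathbb EU^2\ge\mathsf R(d,s,\ell)\quad\Longrightarrow\quad K(U)\ge\ell/d.\tag{6}$$

The function $\mathsf R$ is nondecreasing in $s$ and $\ell$. Replacing $U$ by $0$ with probability $1-1/\lambda$ and using convexity gives
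$$\mathsf R(d,\lambda s,\lambda\ell)\le\lambda\,\mathsf R(d,s,\ell)\qquad(\lambda\ge1).\tag{7}$$

### A smoothing lemma

**Lemma 4.** Let $0<\eta\le1$, $t=e^{-\eta/2}$ and $w\in\mathbb R^d$.

(a) If $f\ge0$ and $\mathbb E\log f(tw+Z)\ge D_0$, then $\mathbb P\big(T_tf(w+Z)\le B\big)\le(Be^{-D_0})^\eta$ for all $B>0$.

(b) If $0\le f\le1$, then $\mathbb E\log T_tf(w+Z)\ge\frac2\eta\log\mathbb Ef(tw+Z)$.

*Proof.* Put $\tilde f(z)=f(tw+z)$, so that $T_tf(w+z)=T_t\tilde f(z)$.

For (a), $t^2\le1/(1+\eta)$, so (T3) gives $\|T_t\tilde f\|_{-\eta}\ge\|\tilde f\|_0\ge e^{D_0}$. Apply Markov's inequality to $(T_t\tilde f)^{-\eta}$.

For (b), $t^2\le1-\eta/2$, so $\|T_t\tilde f\|_0\ge\|\tilde f\|_{\eta/2}\ge(\mathbb E\tilde f(Z))^{2/\eta}$. ∎

### The geometry of locations

View the data as an $n\times d$ matrix $X$. Let $u_\tau\in\mathbb R^n$ be the vector $(\mathbf 1\{i>\tau\})_i$, centred and normalised to unit length. Then $\mathbb EX=\mathbf 1\theta'^{\top}+u_\tau v^\top$, with $\theta'$ arbitrary. For $\tau\le\sigma$,
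$$\langle u_\sigma,u_\tau\rangle=\sqrt{\frac{\tau(n-\sigma)}{\sigma(n-\tau)}}=e^{-|x_\sigma-x_\tau|/2}.$$
The CUSUM vector $Y(\sigma)=X^\top u_\sigma$ has the law of $\langle u_\sigma,u_\tau\rangle v+Z$.

Given $\eta\in(0,1]$, split each interval $[i,i+1)$ into $\lceil1/\eta\rceil$ equal cells. For each cell that meets $\{x_\tau:\tau\in\mathcal I\}$, choose one corresponding location. The resulting grid $G=G_\eta$ satisfies
$$|G|\le\lceil1/\eta\rceil N\le e^L/\eta,\qquad\max_{\sigma\in G}\langle u_\sigma,u_\tau\rangle\ge e^{-\eta/2}\quad(\tau\in\mathcal I).\tag{8}$$

## 4. Proof of Theorem 3

Write $R_*=R_*(L)$ and $t=e^{-\eta/2}$.

**Upper bound.** Apply (T4) to the laws of $V+Z$ with $V\in\sqrt{e^\eta R_*}\,\mathcal V$. By (5), we obtain $f\geq 0$ with $\mathbb Ef(Z)=1$ and
$$\mathbb E\log f(w+Z)\ge(1+\eta)L\qquad\text{for all }w\in\sqrt{e^\eta R_*}\,\mathcal V.$$
Reject when
$$\frac1{|G|}\sum_{\sigma\in G}T_tf(Y(\sigma))\ge e^{\eta L/2}.$$
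The left side has null mean $1$, so the type I error is at most $e^{-\eta L/2}\le e^{-\eta^2L/2}$.

Let $v\in\sqrt{e^{3\eta}R_*}\,\mathcal V$, and choose $\sigma$ by (8). Then $t\,\mathbb EY(\sigma)\in\sqrt{e^\eta R_*}\,\mathcal V$. By Lemma 4(a), the type II error is at most
$$\big(|G|e^{\eta L/2}e^{-(1+\eta)L}\big)^\eta\le\eta^{-\eta}e^{-\eta^2L/2}\le2e^{-\eta^2L/2}.$$

**Lower bound.** Suppose that a test has total error $1-q$ at energy $e^{-3\eta}R_*$, with $q>0$.

*Step 1: reduce to independent rows.* Let $m=\lceil4/\eta\rceil$. List the $N$ occupied unit intervals in order, and take a location from every $(m+1)$-th one, starting with the first. This gives $\tau_1,\dots,\tau_M$ with
$$M\ge N/(m+1)\ge\eta N/6,\qquad|x_{\tau_k}-x_{\tau_l}|\ge m|k-l|.$$
The Gram matrix of the $u_{\tau_k}$ has row sums at most $1+2/(e^{m/2}-1)\le1+4/m\le e^\eta$. So $A=t\,[u_{\tau_1},\dots,u_{\tau_M}]$ has operator norm at most $1$.

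Let $W$ be an $M\times d$ matrix with independent Gaussian entries of variance $1$. Form
$$X=AW+(\mathrm{Id}-AA^\top)^{1/2}Z',$$
where $Z'$ is an independent standard Gaussian $n\times d$ matrix. If $\mathbb EW=0$, then $X$ follows the null model. If row $W_k$ has mean $w$ and the other rows have mean $0$, then $X$ follows the model with $\tau=\tau_k$ and $v=tw$.

Averaging the test over $Z'$ therefore gives $\psi(W)\in[0,1]$ with
$$\mathbb E_{k,w}\psi-\mathbb E_0\psi\ge q\qquad\text{for all }k\text{ and all }w\in\sqrt{e^{-2\eta}R_*}\,\mathcal V.$$

*Step 2: reduce to one row.* Put $h_k(z)=\mathbb E_0[\psi\mid W_k=z]-\mathbb E_0\psi$. Under the null, the $h_k(W_k)$ are the projections of $\psi-\mathbb E_0\psi$ onto mutually orthogonal subspaces. Hence
$$\sum_k\mathbb Eh_k(Z)^2\le\operatorname{Var}_0\psi\le1/4.$$
Also $\mathbb Eh_k(w+Z)\ge q$ for every $k$ and every $w$ as above. So for some $k$, the function $f=h_k^2\in[0,1]$ satisfies
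$$\mathbb Ef(Z)\le\frac1{4M},\qquad\mathbb Ef(w+Z)\ge q^2\quad\text{for all }w\in\sqrt{e^{-2\eta}R_*}\,\mathcal V.$$

*Step 3: compare with $\mathcal K$.* Let $V\in\sqrt{e^{-\eta}R_*}\,\mathcal V$. Inequality (3) with $g=\log T_tf$, together with Lemma 4(b), gives
$$K(V)\ge\frac4\eta\log q+\log(4M).$$
Take the infimum over $V$. By (5) it is at most $e^{-\eta}L\le(1-\eta/2)L$. Since $4M\ge\eta e^L/5$, we get
$$q\le(5/\eta)^{\eta/4}e^{-\eta^2L/8}\le2e^{-\eta^2L/8}.\qquad∎$$

## 5. Evaluating the threshold for sparse vectors

From now on $\mathcal V=\mathcal V_s$. The next proposition contains Theorem 2.

**Proposition 5.** Consider a sequence $(d,s,\ell)$ with integers $1\le s\le d$, real $\ell>0$, and $\ell+d\ell/s^2\to\infty$. Then $R_*(\ell)\sim\mathsf R(d,s,\ell)$. If also $\max(d,\ell)/\min(s,\ell)\to\infty$, then both are asymptotic to $F(d,s,\ell)$.

We use the notation
$$\varepsilon=\frac sd,\qquad\kappa=\frac\ell d,\qquad b=\log\frac ds,\qquad c=\log\frac s\ell,\qquad y=\frac{d\ell}{s^2}=\frac{\kappa}{\varepsilon^2}=e^{b-c}.$$
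Call $U$ *feasible* if it satisfies the constraints in (1).

### 5.1 Four preliminary bounds

**Comparison.** Suppose $V\in\sqrt R\,\mathcal V_s$ and $K(V)\le\ell$. Let $U$ be a uniformly chosen coordinate of $V$. By (T1), $U$ is feasible, and $d\,\mathbb EU^2\ge R$. By (5), such a $V$ exists for every $R<R_*(\ell)$. Hence
$$R_*(\ell)\le\mathsf R(d,s,\ell).\tag{9}$$
It therefore suffices to bound $\mathsf R$ from above and $R_*$ from below.

**A dual bound.** Let $g(z)=H(z^2)$, where $H$ is convex, nondecreasing and Lipschitz on $[0,\infty)$. If $U$ is feasible and $\mathbb EU^2\ge\varepsilon a^2$, then for all $\mu>0$,
$$\kappa\ge\mu\varepsilon\big(\mathbb Eg(a+Z)-\mathbb Eg(Z)\big)-\log\mathbb Ee^{\mu(g(Z)-\mathbb Eg(Z))}.\tag{10}$$

To prove this, put $\bar H(x)=\mathbb Eg(\sqrt x+Z)-\mathbb Eg(Z)$. The variable $(\sqrt x+Z)^2$ has law $\chi^2_{1+2J}$, with $J$ Poisson of mean $x/2$. The sequence $j\mapsto\mathbb EH(\chi^2_{1+2j})$ has nonnegative first and second differences, as one sees by adding independent $\chi^2_2$ variables. Differentiating the Poisson mixture shows that $\bar H$ is nondecreasing and convex.

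Since $\bar H(0)=0$, its tangent at $a^2$ has the form $c_1x-c_2$ with $c_1,c_2\ge0$. Thus
$$\mathbb E\bar H(U^2)\ge c_1\mathbb EU^2-c_2\mathbb P(U\ne0)\ge\varepsilon\bar H(a^2).$$
Now apply (3) to $\mu g$.

**The block prior.** Take $s$ disjoint blocks of $m=\lfloor d/s\rfloor\ge e^b/2$ coordinates. In each block independently, set one uniformly chosen coordinate equal to $a>0$. Set all other coordinates to $0$. The resulting $V$ is $s$-sparse with energy $sa^2$.

The likelihood ratio of one block is $m^{-1}\sum_je^{az_j-a^2/2}$. Condition on the chosen coordinate and apply Jensen's inequality to the others. This gives
$$K(V)\le s\,\mathbb E\log\big(1+2e^{-b+a^2/2+aZ}\big).$$
For $0<\lambda\le1$ we have $\log(1+x)\le x^\lambda/\lambda$. We also have $\log(1+2e^x)\le\log3+x_+$. Therefore
$$K(V)/\ell\le\frac2\lambda\exp\Big(c-\lambda b+\frac{\lambda(1+\lambda)a^2}2\Big),\tag{11}$$
$$K(V)/\ell\le e^c\big(\log3+(a^2/2-b)_++a\big).\tag{12}$$

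**Conditioning.** For any event $\mathcal E$ determined by $V$,
$$\mathbb P(\mathcal E)\,K(V\mid\mathcal E)\le K(V)+\log2,\tag{13}$$
where $K(V\mid\mathcal E)$ is $K$ of the conditional law. Indeed,
$$\mathbb P(\mathcal E)K(V\mid\mathcal E)+\mathbb P(\mathcal E^c)K(V\mid\mathcal E^c)=K(V)+I(\mathbf 1_{\mathcal E};V+Z).$$

### 5.2 Proof of Proposition 5

Every subsequence has a further subsequence in one of the four cases below. In each case $\delta>0$ is small and fixed, and tends to $0$ at the end.

**Case 1: $y\to\infty$, and either $c\le0$ or $0<c=o(b)$.**

Put $A=2b+2e^{-c}$. Then $A\ge2(b-c)\to\infty$ and $F\sim sA$.

*Upper bound on $\mathsf R$.* Let $U$ be feasible, with $\mathbb EU^2=\varepsilon a^2$ and $\mathbb P(U\ne0)=\varepsilon'\in(0,\varepsilon]$. Conditioning on whether $U=0$ gives
$$I(U;U+Z)\le\varepsilon'\log\frac e{\varepsilon'}+\frac{\varepsilon'}2\log\Big(1+\frac{\varepsilon a^2}{\varepsilon'}\Big)\le\varepsilon(b+1)+\frac\varepsilon2\log(1+a^2).$$
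The second inequality holds because both terms increase with $\varepsilon'$. Hence $a^2-\log(1+a^2)\le A+2$, and $\mathsf R\le(1+o(1))sA$.

*Lower bound on $R_*$.* Use the block prior with $a^2=(1-\delta)A$. Along a further subsequence, one of the following holds.

* $e^{-c}=o(b)$. Then $b\to\infty$, and (11) with $\lambda=\delta$ gives $K(V)/\ell\le(2/\delta)e^{c-\delta^3b+o(b)}\to0$.
* $b=O(e^{-c})$. Then $e^{-c}\to\infty$ and $a=O(e^{-c/2})$, and (12) gives $K(V)/\ell\le1-\delta+o(1)$.

In both cases $R_*\ge(1-\delta)sA$ eventually.

**Case 2: $y\to\infty$, $c>0$, and $c/b$ tends to a positive limit.**

Define
$$(a_0,\lambda)=\begin{cases}\big(\sqrt{b-c},\ 1\big),&c\ge b/3,\\[2pt]\big(\sqrt{2(b+c)}-\sqrt{2c},\ \ \sqrt{2c}/a_0\big),&c<b/3.\end{cases}$$
Then $a_0\to\infty$ and $F\sim sa_0^2$. Also $\lambda\le1$, and $\lambda$ is bounded away from $0$. In the second branch, $c=\lambda^2a_0^2/2$ and $b=(1+2\lambda)a_0^2/2$. So in both branches,
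$$\lambda b-\frac{\lambda(1+\lambda)a_0^2}2=c,\qquad\frac{\lambda^2a_0^2}2\le c,\qquad\frac{(1+\lambda)^2a_0^2}2-\lambda^2a_0^2=b-c.\tag{14}$$

*Lower bound on $R_*$.* Use the block prior with $a^2=(1-\delta)a_0^2$. By (11) and (14), $K(V)/\ell\le(2/\lambda)e^{-\delta\lambda a_0^2/2}\to0$. So $R_*\ge(1-\delta)sa_0^2$ eventually.

*Upper bound on $\mathsf R$.* Let $\delta<\liminf\lambda$ and $a=(1+\delta)a_0$. Suppose that, along a subsequence, some feasible $U$ has $\mathbb EU^2\ge\varepsilon a^2$.

Put $r=(1+\lambda)a_0$ and $g(z)=(z^2-r^2)_+$. Then $\mathbb P(g(Z)>x)\le e^{-(r^2+x)/2}$ for $x\ge0$. Hence $\mathbb Eg(Z)\le2e^{-r^2/2}$, and for $0<\mu\le1/4$,
$$\begin{aligned}\log\mathbb Ee^{\mu(g(Z)-\mathbb Eg(Z))}&\le\mathbb E\big(e^{\mu g(Z)}-1-\mu g(Z)\big)\\&\le e^{-r^2/2}\int_0^\infty\mu(e^{\mu x}-1)e^{-x/2}\,dx\le8\mu^2e^{-r^2/2}.\end{aligned}$$
On the other hand,
$$\mathbb Eg(a+Z)\ge\mathbb P(Z\ge r-a+1)=\exp\big(-(\lambda-\delta)^2a_0^2/2+o(a_0^2)\big).$$
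Thus $\mathbb Eg(a+Z)-\mathbb Eg(Z)=\omega e^{-\lambda^2a_0^2/2}$ with $\omega\to\infty$.

Take $\mu=\frac14e^{\lambda^2a_0^2/2-c}$, which is at most $1/4$ by (14). Since $\kappa=\varepsilon e^{-c}=e^{-b-c}$, (10) and (14) give $\kappa\ge\kappa\omega/4-\kappa/2$. This is a contradiction. So $\mathsf R\le(1+\delta)^2sa_0^2$ eventually.

**Case 3: $y\to y_0<\infty$ and $\kappa\to0$.**

Here $\ell\to\infty$ and $s\ge\ell/y\to\infty$. Moreover $\ell/s=\sqrt{y\kappa}\to0$ and $d\ell^3/s^4=y^2\kappa\to0$. So eventually $F=2s\operatorname{arsinh}\sqrt y$.

Put $\Lambda_a(z)=e^{-a^2/2}\cosh(az)$. Then
$$\mathbb E\Lambda_a(Z)=1,\qquad\mathbb E\Lambda_a(Z)^2=\mathbb E\Lambda_a(a+Z)=\cosh a^2=1+2\sinh^2(a^2/2).$$

*Upper bound on $\mathsf R$.* If $y_0=0$, then (4) applied to $U$ gives $\mathsf R\le(2+o(1))d\sqrt\kappa\sim F$.

If $y_0>0$, then $\varepsilon\to0$. Suppose that $\mathsf R>sa^2$ along a subsequence, for some fixed $a>0$. Apply (10) with $\mu=\varepsilon$ and fixed $g$, divide by $\varepsilon^2$, and take the limit. This gives
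$$y_0\ge\mathbb Eg(a+Z)-\mathbb Eg(Z)-\tfrac12\operatorname{Var}g(Z).$$
The function $x\mapsto\Lambda_a(\sqrt x)$ is increasing and convex, because its power series has nonnegative coefficients. Let $H$ equal this function on $[0,M]$ and its tangent at $M$ beyond. As $M\to\infty$, monotone convergence gives $y_0\ge\sinh^2(a^2/2)$. Hence $\mathsf R\le(1+o(1))F$.

*Lower bound on $R_*$.* Put $a^2=2\operatorname{arsinh}\sqrt y$, which is bounded. Let $U=\pm a$ with probability $\varepsilon/2$ each, and $U=0$ otherwise. The density of $U+Z$ with respect to $\gamma$ is $1+h$, where $h=\varepsilon(\Lambda_a-1)$.

We have $\mathbb Eh(Z)=0$ and $\mathbb Eh(Z)^2=2\kappa$. Also $|\Lambda_a(z)-1|\le\frac{a^2}2(1+z^2\cosh az)$ and $\varepsilon a^2\le2\sqrt\kappa$, so $\mathbb E|h(Z)|^3=O(\kappa^{3/2})$. The inequality
$$(1+h)\log(1+h)\le h+h^2/2+|h|^3\qquad(h\ge-1)$$
then gives $K(U)\le(1+o(1))\kappa$.

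Let $V$ have independent coordinates, each a copy of $U$ with probability $1-\delta$ and $0$ otherwise. By (T1), $K(V)\le(1-\delta+o(1))\ell$. Since $s\to\infty$, the event
$$\mathcal E=\big\{\|V\|_0\le s,\ \ \|V\|^2\ge(1-2\delta)\,d\,\mathbb EU^2\big\}$$
has probability tending to $1$. By (13) and $\ell\to\infty$, eventually $K(V\mid\mathcal E)\le\ell$. So $R_*\ge(1-2\delta)d\,\mathbb EU^2=(1-2\delta)F$.

**Case 4: $y\to y_0<\infty$ and $\kappa\to\kappa_0>0$.**

Since $\kappa=y\varepsilon^2$, we have $\kappa_0<\infty$ and $\varepsilon\to\varepsilon_0>0$. Thus $s\asymp d\asymp\ell\to\infty$, and only $R_*\sim\mathsf R$ is claimed.

The ratio $\mathsf R/d$ depends only on $(\varepsilon,\kappa)$. It is continuous in these variables by (7) and monotonicity. Let $P_0$ be its value at $(\varepsilon_0,\kappa_0)$. Fix $U$ feasible for $(\varepsilon_0,\kappa_0)$ with $\mathbb EU^2\ge(1-\delta)P_0$.

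Define $V$ and $\mathcal E$ from this $U$ as in Case 3. Again $K(V)\le(1-\delta+o(1))\ell$, and $\mathbb P(\mathcal E)\to1$ by the law of large numbers. By (13), $R_*\ge(1-2\delta)(1-\delta)dP_0$ eventually. Together with (9), this completes the proof. ∎

### 5.3 Stability in $\ell$

**Lemma 6.**

(a) Suppose that $B=\log(d/s^2)\to\infty$, that $\ell$ is bounded away from $0$, and that $\ell=o(B)$. Then $\mathsf R(d,s,\ell)\sim\mathsf R(d,s,1)$.

(b) If $\Gamma\to\infty$ and $0\le x=o(\Gamma)$, then $\mathsf R(d,s,L+x)\sim\mathsf R(d,s,L)$.

*Proof.* (a) Define $\Xi(z)=2(\sqrt{1+z}-\sqrt z)^2/(1-z)$ on $[0,1/3]$, and $\Xi(z)=1$ on $[1/3,1]$. This function is continuous and positive. Since $b\ge B$ and $\ell=o(b)$, Proposition 5 gives
$$\mathsf R(d,s,\ell)\sim F(d,s,\ell)\sim s\,(b-c_+)\,\Xi(c_+/b).$$
At $\ell=1$ we have $b-c_+=B$. Passing from $1$ to $\ell$ changes $c_+$ by at most $|\log\ell|=o(B)$. The claim follows.

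(b) Along a subsequence, either $L\asymp\Gamma$ or $L=o(\Gamma)$. In the first case use (7). In the second use (a) for both $L$ and $L+x$. ∎

## 6. Proof of Theorem 1

For (a) and (b), it suffices to show that the conclusion holds eventually along every sequence with $\Gamma\to\infty$. The existence of $\Gamma_0$ then follows by contradiction. We may pass to subsequences.

### (a) Impossibility

If $L\to\infty$, choose $\eta$ with $e^{-3\eta}>1-\delta$ and combine Theorem 3 with Proposition 5.

If $L$ is bounded, then $d/s^2\to\infty$. For each fixed $\ell>0$, Proposition 5 and Lemma 6(a) give $R_*(\ell)\sim\mathsf R(d,s,L)$. So by (5), eventually there is an $s$-sparse random vector $V$ with energy at least $(1-\delta)\mathsf R(d,s,L)$ and $K(V)\le\ell$.

Fix $\tau\in\mathcal I$ and give the data the random mean $u_\tau V^\top$. The relative entropy of the resulting law from pure noise is $K(V)$. By Pinsker's inequality the risk is at least $1-\sqrt{\ell/2}$. Take $\ell=2\alpha^2$.

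### (b) The adaptive test

Fix $\eta\in(0,1]$ with $e^{3\eta}<1+\delta$, and put $t=e^{-\eta/2}$. Use the sparsity levels and weights
$$s_k=\sqrt d\,e^{k\eta},\quad\pi_k=\frac1{8(1+k^2)}\quad(k\in\mathbb Z,\ 1\le s_k<d),\qquad s_\infty=d,\quad\pi_\infty=\frac12.$$
The weights sum to at most $1$. Put
$$\ell_k=L+\log\frac1{\eta\alpha\pi_k}+\frac1\eta\log\frac1\alpha,\qquad R_k=\mathsf R(d,s_k,\ell_k).$$

Apply (T4) in dimension one to the laws of $U+Z$ with $\mathbb P(U\ne0)\le s_k/d$ and $R_k/d\le\mathbb EU^2<\infty$. By (6), we obtain a density $f_k$ with $\mathbb E\log f_k(U+Z)\ge\ell_k/d$ for all such $U$. Taking $U$ to be a uniformly chosen coordinate of a fixed vector $w$ gives
$$\sum_{j=1}^d\mathbb E\log f_k(w_j+Z)\ge\ell_k\qquad\text{whenever }\|w\|_0\le s_k\text{ and }\|w\|^2\ge R_k.\tag{15}$$

The test rejects when
$$\frac1{|G|}\sum_{\sigma\in G}\sum_k\pi_k\prod_{j=1}^dT_tf_k\big(Y_j(\sigma)\big)\ge\frac1\alpha.$$
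It does not depend on $s$. The statistic has null mean at most $1$, so the level is at most $\alpha$.

Suppose that $\|v\|_0\le s_k$ and $\|v\|^2\ge e^{2\eta}R_k$. With $\sigma$ chosen by (8), the vector $t\,\mathbb EY(\sigma)$ satisfies the conditions in (15). Apply Lemma 4(a) to $f_k^{\otimes d}$. The type II error is at most
$$\Big(\frac{|G|}{\alpha\pi_k}e^{-\ell_k}\Big)^\eta\le\alpha.$$
It remains to find $k$ with $s_k\ge s$ and $R_k\le(e^\eta+o(1))\,\mathsf R(d,s,L)$.

* Suppose $s\le L\sqrt d$. Take the least level $s_k\ge s$, so that $s_k\le e^\eta s$. Either $k=\infty$ or $|k|\le1+\Gamma/\eta$. Hence $\ell_k=L+O(\log\Gamma)$, and the bound follows from (7) and Lemma 6(b).
* Suppose $s>L\sqrt d$. Then $\Gamma\le L+\log2$, so $L\to\infty$. Also $L/d<1/L$ and $dL/s^2<1/L$. Take $k=\infty$, so that $\ell_\infty=L+O(1)$. Case 3 of Proposition 5 gives $R_\infty\sim2\sqrt{dL}\sim\mathsf R(d,s,L)$.

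### (c) No sharp threshold for bounded $\Gamma$

Here $N$ and $d/s^2$ are bounded. We show that for each fixed $z>0$, $\operatorname{Risk}_s(z\sqrt d)$ stays away from both $0$ and $1$. Since the risk is monotone in the energy, this excludes a sharp threshold.

*Away from $0$.* At a fixed location, use the block prior with independent random signs and $a^2=z\sqrt d/s=O(1)$. Bounding relative entropy by the chi-squared divergence in each block gives
$$K(V)\le s(\cosh a^2-1)/m=O(s^2a^4/d)=O(1).$$
By the Bretagnolle–Huber inequality, the risk is at least $\frac12e^{-K(V)}$.

*Away from $1$.* Project the columns of $X$ onto the span of $\{u_\sigma:\sigma\in G_1\}$. Under the null, the total squared norm is $\chi^2_\nu$ with $\nu\le Nd$. Under the alternative, it is noncentral chi-squared. By (8), its noncentrality is at least $z\sqrt d/e\ge z'\sqrt\nu$, for a fixed $z'>0$.

Reject when the squared norm exceeds $\nu$. Power minus level is then at least
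$$\mathbb P\big(\chi^2_\nu(z'\sqrt\nu)>\nu\big)-\mathbb P\big(\chi^2_\nu>\nu\big).$$
This is positive for each $\nu$. By the central limit theorem it has a positive limit as $\nu\to\infty$. So its infimum over $\nu$ is positive. ∎
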